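\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\eq}{eq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{~\hfill{$\Box$}\medskip}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}
\title{Isolation of arbitrary graphs:\\ transcendence and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For graphs $F$ and $G$, let $\iota(G,F)$ be the least number of closed neighbourhoods whose deletion from $G$ leaves no copy of $F$. Sharp bounds $\iota(G,F)\leq cn$ for connected $n$-vertex graphs $G$ are known when $F$ is a clique and in a few other cases, with $c$ rational. We prove that there is a connected graph $F$ for which the best constant $c$ is transcendental. We also prove that no algorithm decides, given a connected graph $F$ and an integer $L$, whether the bound $n/L$ holds, and that no algorithm approximates the best constant to a prescribed accuracy. These results follow from an exact translation of local optimization problems on finite permutation actions into isolation problems for single graphs.
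\end{abstract}

\section{Introduction}
All graphs are finite and simple. We write $[n]$ for $\{1,\dots,n\}$, and $N[D]$ for the closed neighbourhood of a set $D$ of vertices. Copies of a graph need not be induced. A set $D\subseteq V(G)$ is \emph{$F$-isolating} if $N[D]$ meets every copy of $F$ in $G$, and $\iota(G,F)$ is the minimum size of such a set. Let
\[\iota(n,F)=\max\{\iota(G,F)\colon G \mbox{ is connected},\ |V(G)|=n\},\qquad c(F)=\lim_{n\to\infty}\frac{\iota(n,F)}{n}.\]
The limit exists. Indeed, take many disjoint copies of a connected graph $G$, join a new vertex to one vertex of each, and attach fewer than $|V(G)|$ leaves to the new vertex to reach a given order. An $F$-isolating set has at least $\iota(G,F)-1$ vertices in each copy, so $\liminf \iota(n,F)/n\geq(\iota(G,F)-1)/|V(G)|$.

Caro and Hansberg \cite{CH} introduced isolation as a generalization of domination, which is the case $F=K_1$. Ore's bound \cite{Ore} gives $c(K_1)=1/2$, and $c(K_2)=1/3$ by \cite{CH}. Borg, Fenech and Kaemawichanurat \cite{BFK} showed that $c(K_k)=1/(k+1)$ for every $k$. Problem~7.4 of \cite{CH} asks for bounds for further graphs, and the answers include $c(P_3)=2/7$ \cite{Borg,ZW} and $c(C_4)=1/5$ \cite{BBS}. In each of these results there is a rational number $c$ such that $\lfloor cn\rfloor$ is exceeded by finitely many connected graphs and attained by infinitely many. Borg \cite{Borg} asked whether this pattern persists when one isolates all connected graphs with at least $k$ edges. We show that the pattern fails for a general graph $F$, and that the general problem has no algorithmic solution.

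\begin{theorem}\label{main}
(a) There are a connected graph $F$ and an integer $L$ such that
\[c(F)=\Big(L-\sum_{i\geq1}2^{-i^2}\Big)^{-1}.\]
In particular, $c(F)$ is transcendental.

(b) No algorithm decides, given a connected graph $F$ and a positive integer $L$, whether $\iota(G,F)\leq |V(G)|/L$ for every connected graph $G$. The same is true if finitely many exceptional graphs $G$ are allowed.
\end{theorem}

The sum in (a) is irrational as its binary expansion is not eventually periodic. It is transcendental because $\sum_{i\geq1}\alpha^{i^2}$ is transcendental for every algebraic $\alpha$ with $0<|\alpha|<1$ \cite{Ber,DNNS}.

Theorem~\ref{main} comes from a more general result. For a finite alphabet $\Sigma$, let $\Sigma^\pm$ consist of the letters and their inverses. A \emph{word} is a string over $\Sigma^\pm$, and a \emph{subword} is a block of consecutive letters. An \emph{action} is a finite non-empty set $X$ with a permutation of $X$ for each letter of $\Sigma$. Words act from right to left. A \emph{test} $T$ consists of an alphabet, a finite non-empty set $R$ of non-empty words, and a function $f$ from the subsets of $R$ to the non-negative integers. Its \emph{value} is
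\[\val(T)=\sup_X\frac1{|X|}\sum_{x\in X}f(R_x),\qquad\mbox{where } R_x=\{w\in R\colon wx=x\}\]
and $X$ ranges over all actions. Up to scaling, these are the (rational) subgroup tests of Bowen, Chapman, Lubotzky and Vidick \cite{BCLV} and their sofic values.

\begin{theorem}\label{univ}
From any test $T$ one can compute a connected graph $F$ and an integer $L$ such that
\[c(F)=\frac1{L-2\val(T)}.\]
Moreover, $\iota(G,F)\leq c(F)n$ for every $n$-vertex graph $G$.
\end{theorem}

\begin{cor}\label{approx}
No algorithm, given a connected graph $F$ and a rational $\varepsilon>0$, computes $c(F)$ to within $\varepsilon$.
\end{cor}
\pf By \cite{BCLV,BCV}, no algorithm computes the value of a given test to a given accuracy. In Theorem~\ref{univ} we have $c(F)\geq1/L$ and $2\val(T)=L-1/c(F)$, so approximations to $c(F)$ would yield approximations to $\val(T)$.\epf

Only Corollary~\ref{approx} uses the results of \cite{BCLV,BCV}. The closest earlier hardness result on isolation is that of Borg and Caro \cite{BC}: for each connected $F$, deciding whether $\iota(G,F)\leq t$ is NP-complete. Elsewhere in extremal combinatorics, undecidability is known for homomorphism inequalities \cite{HN} and for neighbourhood statistics of sparse graphs \cite{Cs}. For irrational, transcendental and undecidable Tur\'an densities of finite families of hypergraphs, see \cite{Pik,LL} and the references there. The use of a machine to produce a lacunary series in Section~\ref{sec3} is in the spirit of \cite{Gr}. Our graphs $F$ are large and specially constructed, so we do not settle the questions on particular graphs in \cite{BBS,Borg}.

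\section{Proof of Theorem~\ref{univ}}\label{sec2}

The proof consists of three lemmas. The first puts a test into a normal form, from which we construct $F$. The other two give matching bounds on $c(F)$.

Consider the free group on $\Sigma$ as a tree with edges $\{a,\sigma a\}$, $\sigma\in\Sigma^\pm$. A \emph{frame} $(\Sigma,B,C)$ consists of two finite subsets $B$ and $C$ of this group with the following properties.
\begin{itemize}
\item $B$ spans a subtree. Each $a\in B$ is either a leaf or \emph{inner}, meaning that $\Sigma^\pm a\subseteq B$. The identity $1$ is inner.
\item $C=C^{-1}$ is non-empty and disjoint from $\Sigma^\pm\cup\{1\}$, and some letter of $\Sigma$ occurs in no member of $C$.
\item For each $\gamma\in C$ there is an inner vertex $a_\gamma$ such that $\gamma a_\gamma$ is inner.
\end{itemize}
A point $x$ of an action is \emph{proper} if $a\mapsto ax$ is injective on the inner vertices. An action is \emph{$B$-injective} if $a\mapsto ax$ is injective on all of $B$ for every $x$. The frame has \emph{cost $\omega$ and penalty $\Lambda$} if
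\begin{enumerate}[(F1)]
\item every action $X$ with $e$ improper points satisfies $\sum_{x\in X}|Cx|\geq\omega|X|-\Lambda e$, and
\item there are $B$-injective actions in which the average of $|Cx|$ is arbitrarily close to $\omega$.
\end{enumerate}

\begin{lemma}\label{frame}
From any test $T$ one can compute integers $L_0$ and $\Lambda\geq1$, and a frame with cost $L_0-2\val(T)$ and penalty $\Lambda$.
\end{lemma}
\pf In an action, let $\fix(w)$ be the number of fixed points of $w$, and let $\eq(u,v)=\fix(v^{-1}u)$. Lists may have repeated entries.

\step{Step 1: Counting fixed points.} Add letters $t_w$ for $w\in R$ and $t_S$ for $S\subseteq R$, obtaining an alphabet $\Sigma_1$. Let $f^*=1+\sum_Sf(S)$. Let the list $E_1$ contain $f^*$ copies of each $w\in R$ and of each $t_w$, and $f(S)$ copies of each $t_S$. Let $N_1$ consist of the words
\[wt_w\ \ (w\in R),\qquad t_wt_S\ \ (w\in S),\qquad wt_S\ \ (w\in R\setminus S).\]
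Suppose that no word of $N_1$ fixes $x$. Then at most one of $w$ and $t_w$ fixes $x$. If $t_Sx=x$, then $R_x\subseteq S$, and neither $w$ nor $t_w$ fixes $x$ for $w\in S\setminus R_x$. Hence at most $f^*|R|+f(R_x)$ entries of $E_1$ fix $x$. With $\omega_1=f^*|R|+\val(T)$, every action therefore satisfies
\begin{equation}\label{e1}
\sum_{w\in E_1}\fix(w)\leq \omega_1|X|+|E_1|\sum_{w\in N_1}\fix(w).
\end{equation}
Conversely, take an action $X$ for $T$ and pass to $X\times\Z_3$. The old letters act on the first coordinate. Let $t_w$ add $1$ to the second coordinate when $wx=x$, let $t_S$ do so when $R_x\neq S$, and let them fix the remaining points. No word of $N_1$ has a fixed point, and exactly $f^*|R|+f(R_x)$ entries of $E_1$ fix $(x,z)$. We call these actions, and those derived from them below, \emph{standard}.

\step{Step 2: Making the words simple.} A word is \emph{simple} in an action if none of its non-empty subwords has a fixed point. Take a new alphabet with letters $\xi$, $\zeta$, and $\hat s$ for each $s\in\Sigma_1^\pm$. For $w=s_l\cdots s_1$, let $w^+=\zeta\hat s_l\cdots\hat s_1$ and $w^-=\xi^l\zeta$. Call the pairs
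\[(\hat s\xi,\ \xi\hat s),\qquad(\widehat{s^{-1}}\hat s,\ \xi^2),\qquad(\zeta\xi,\ \xi\zeta)\]
\emph{ties}. An action of the new letters gives an action of $\Sigma_1$ by $s=\xi^{-1}\hat s$ for $s\in\Sigma_1$. Read as group relations, the ties imply $w^+=w^-w$. Thus, for some $c_0\geq1$, which can be found by search, each $(w^-w)^{-1}w^+$ with $w$ in $E_1$ or $N_1$ is a product of at most $c_0$ conjugates of the corresponding relators and their inverses. If the ties fail $e'$ times in total over all points, then $|\eq(w^+,w^-)-\fix(w)|\leq c_0e'$.

Let $E_2$ list the pairs $(w^+,w^-)$ for $w\in E_1$, together with $c_0|E_1|(|N_1|+1)$ copies of each tie. Let $N_2=\{(w^-)^{-1}w^+\colon w\in N_1\}$ and $\omega_2=\omega_1+|E_2|-|E_1|$. By (\ref{e1}),
\begin{equation}\label{e2}
\sum_{(u,v)\in E_2}\eq(u,v)\leq \omega_2|X|+|E_1|\sum_{w\in N_2}\fix(w).
\end{equation}
Replace a standard action $X$ by $X\times\Z_N^2$ with $N$ large. Here $\hat s$ acts as $s$ on $X$ and adds $(1,0)$, while $\xi$ and $\zeta$ only add $(1,0)$ and $(0,1)$, respectively. The ties hold everywhere, and the words in the pairs of $E_2$ are simple. A word of $N_2$ traces the boundary of a rectangle in $\Z_N^2$ and acts on $X$ as a word of $N_1$, so it is simple too. In standard actions, the left side of (\ref{e2}) divided by the number of points comes arbitrarily close to $\omega_2$.

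\step{Step 3: Forming one word.} Add a letter $\pi_i$ for the $i$th pair $(u_i,v_i)$ of $E_2$, and one more letter $\nu$. Let $C$ consist of the $4|E_2|$ words $(\pi_iu_i\pi_i)^{\pm1}$ and $(\pi_iv_i\pi_i)^{\pm1}$. Two of them are \emph{partners} if they have the same index and sign. Form a word $\mathbf w$ by concatenating, with $\nu$ between consecutive terms, the words of $N_2$ and all words $\gamma^{-1}\gamma'$ with $\gamma,\gamma'\in C$ distinct and not partners.

Suppose that the suffixes of $\mathbf w$, including the empty one, send $x$ to distinct points for all but $e$ points $x$. Then each non-empty subword of $\mathbf w$ has at most $e$ fixed points. Counting coincidences $\gamma x=\gamma'x$ and using (\ref{e2}), we obtain
\begin{equation}\label{e3}
\sum_{x\in X}|Cx|\geq|C||X|-2\sum_{(u,v)\in E_2}\eq(u,v)-|C|^2e\geq\omega|X|-\Lambda e,
\end{equation}
where $\omega=|C|-2\omega_2$ and $\Lambda=|C|^2+2|E_1||N_1|$. Note that $\omega$ has the required form.

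Replace a standard action by its product with $\Z_N^{|E_2|+1}$, with $N$ large, where each new letter adds $1$ to its own coordinate. A subword of $\mathbf w$ that contains a new letter has a non-zero exponent sum in some new letter. Every other subword lies in some $u_i^{\pm1}$, some $v_i^{\pm1}$, or a word of $N_2$. Hence $\mathbf w$ is simple in standard actions, and in particular it is reduced. In these actions $e=0$ and the first inequality in (\ref{e3}) is an equality, so the average of $|Cx|$ comes arbitrarily close to $\omega$.

\step{Step 4: Adding the leaves.} In $\mathbf w$ and $C$, replace each letter $\sigma$ by a product $\sigma_3\sigma_2\sigma_1$ of three new letters, and let $\Sigma$ be the set of these letters. Let $B$ consist of the suffixes of the new word and all their neighbours. This gives a frame, and (F1) follows from (\ref{e3}).

The group $\Gamma$ generated by $\Sigma$ with the relations $\sigma_3\sigma_2\sigma_1=1$ is free, and the blocks of its Cayley graph are the triangles given by the relations. Let $U$ consist of $1$, the members of $\Sigma^\pm$, and the reduced words $s\sigma_1$ with $s\neq\sigma_2$ and $s\sigma_3^{-1}$ with $s\neq\sigma_2^{-1}$, where $s\in\Sigma^\pm$. Each member of $U$ labels the unique shortest path between its ends, so the members of $U$ are distinct in $\Gamma$. Free groups are residually finite, so they remain distinct in some finite quotient $\Gamma'$.

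For a standard action $X$, let $\Sigma$ act on $X\times\Gamma'$ by left multiplication on $\Gamma'$, with $\sigma_1$ acting as $\sigma$ on $X$, and $\sigma_2,\sigma_3$ acting trivially on $X$. The average of $|Cx|$ is unchanged. Every member of $B$ has the form $ua$, where $u\in U$ and $a$ comes from a suffix of the old word, so that $a$ is trivial in $\Gamma'$. If $ua$ and $u'a'$ agree at a point, then the second coordinate gives $u=u'$, and simplicity gives $a=a'$. This proves (F2).\epf

We now fix a frame with cost $\omega$ and penalty $\Lambda$, and construct $F$. Note that $0\leq\omega\leq|C|$. Let $r=|\Sigma^\pm|$ and
\begin{gather*}
q=|B|(1+r+|C|),\qquad\tau=q(2+r+|C|),\qquad\varepsilon=(9r)^{-|B|-2},\\
g=2(|C|^2+\Lambda)r^{2|B|+2},\qquad\Delta=gr(r+1)/2,\\
\theta=1024r^2\Delta(\Delta+g)/\varepsilon,\qquad\beta=4\theta(\theta+1).
\end{gather*}
We have $\Delta+g\leq r^2g$. Fix a bijection $\sigma\mapsto p_\sigma$ from $\Sigma^\pm$ to $\{g,2g,\dots,rg\}$, and let
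\[A=C\cup\{(\sigma,i,j)\colon\sigma\in\Sigma^\pm,\ i\in[\beta],\ j\in[p_\sigma]\},\qquad b=|A|=\beta\Delta+|C|.\]
If $Y$ is $B$ or a $B$-injective action, then $Y^*$ is the following graph on $Y\times A$.
\begin{itemize}
\item Each set $\{y\}\times A$ is a clique, called the \emph{atom} $y$.
\item If $y,\sigma y\in Y$, then $(y,(\sigma,i,j))$ is joined to $(\sigma y,(\sigma^{-1},i,j'))$ for all $i,j,j'$. This places $\beta$ disjoint \emph{bicliques} between the two atoms.
\item If $\gamma\in C$ and $y,\gamma y\in Y$, then $(y,\gamma)$ is joined to $(\gamma y,\gamma^{-1})$.
\end{itemize}
Let $M$ be a sufficiently large square divisible by $1/\varepsilon$. Let $m=(M+\tau)b$ and $h=2m$, and then let $k\geq h^2$ be sufficiently large. The requirements on $M$ and $k$ below are explicit inequalities that do not involve $\omega$, so suitable values can be computed.

To form $F$, take $M$ disjoint copies of $B^*$, called \emph{layers}, together with $\tau b$ further vertices and a \emph{central} $k$-clique. The $\tau b$ further vertices and the vertices of the $M$ atoms $1$ are \emph{private}. Join each of these $m$ vertices to $h$ vertices of the central clique, using disjoint sets for different private vertices. The graph $F$ is connected. Its \emph{core} consists of the central clique and the private vertices. Let
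\[\kappa=k+m+\Delta+\omega.\]
In the next lemma, each point $x$ of an action is represented by a core with $\Delta+|Cx|$ spare private vertices. The spare vertices replace those that are dominated from neighbouring cores. Lemma~\ref{upper} then shows that no graph does better.

\begin{lemma}\label{lower}
$c(F)\geq1/\kappa$.
\end{lemma}
\pf Let $X$ be a $B$-injective action. Take $M+\tau$ disjoint copies of $X^*$, again called layers. For $x\in X$, let $P_x$ consist of the $m$ vertices of the atoms $x$ and $s_x=\Delta+|Cx|$ new vertices. Add a $k$-clique $K^x$, and join the vertices of $P_x$ to disjoint $h$-subsets of $K^x$. Let $Q_x=P_x\cup K^x$, and call the resulting graph $G_X$.

The $r$ points $\sigma x$ are distinct and lie outside $Cx\cup\{x\}$, and $x\notin Cx$. A vertex of $Q_z$, $z\neq x$, has at most $p_\sigma$ neighbours in $Q_x$ if $z=\sigma x$, at most one if $z\in Cx$, and none otherwise. Every vertex has neighbours in at most one set $Q_x$ besides its own, and its closed neighbourhood meets at most one layer.

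Let $D$ be an $F$-isolating set of $G_X$, and let $U=\{x\colon D\cap Q_x=\emptyset\}$. For each $x\notin U$, choose a \emph{primary} vertex in $D\cap Q_x$. Let $U_1=\{x\in U\colon|N[D]\cap P_x|>s_x\}$. For $x\in U_1$, the primary vertices dominate at most $s_x$ vertices of $P_x$, so we can choose another vertex of $D$ with a neighbour in $P_x$. Call it \emph{secondary}. There are $|U_1|$ secondary vertices, and each $Q_z$ contains at most $r+|C|$ of them.

Let $x\in U\setminus U_1$. In each layer, the atoms $ax$ with $a\in B$ carry a copy of $B^*$. The clique $K^x$ and at least $m$ vertices of $P_x$ lie outside $N[D]$. Hence $N[D]$ meets more than $\tau$ of these copies, as otherwise a copy of $F$ survives. So more than $\tau$ vertices of $D$ lie in the sets $Q_z$ with $z\in(\{1\}\cup\Sigma^\pm\cup C)Bx$. There are at most $q$ such sets, so at least $q$ of these vertices are neither primary nor secondary. Each vertex is counted in this way for at most $q$ points $x$. Therefore
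\[|D|\geq|X\setminus U|+|U_1|+|U\setminus U_1|=|X|.\]

Finally, replace $X$ by $X\times\Z_N$, where a letter that does not occur in $C$ also adds $1$ to the second coordinate. Every orbit is a $B$-injective action with at least $N$ points. On some orbit $X'$, the average of $|Cx|$ is at most its average $d$ on $X$. The graph $G_{X'}$ is connected, has at most $(k+m+\Delta+d)|X'|$ vertices, and satisfies $\iota(G_{X'},F)\geq|X'|$. Now let $N\to\infty$ and apply (F2).\epf

\begin{lemma}\label{upper}
$\iota(G,F)\leq n/\kappa$ for every $n$-vertex graph $G$.
\end{lemma}
\pf As in \cite{BFK}, we use induction on $n$ and the inequality $\iota(G,F)\leq1+\iota(G-N[v],F)$. We may therefore assume that $|N[v]|<\kappa\leq k+h$ for every vertex $v$. Consequently, any two intersecting $k$-cliques $K$ and $K'$ satisfy $|K\setminus K'|<h$.

\step{Step 1: Territories.} Take a maximal family $\{K^x\colon x\in I\}$ of disjoint $k$-cliques, and call the members of $I$ \emph{roots}. Since $k\geq2h$, every $k$-clique meets exactly one $K^x$, and two $k$-cliques that meet the same $K^x$ intersect. We regard each copy of $F$ as given with an isomorphism from $F$. It \emph{belongs to} $x$ if its central clique meets $K^x$. A set $D$ \emph{kills} $x$ if $N[D]$ meets every copy belonging to $x$.

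The \emph{territory} $Q_x$ is the union of $K^x$ and the cores of all copies belonging to $x$. Each $v\in Q_x$ has at least $h$ neighbours in some $k$-clique that meets $K^x$. Hence $v$ has a neighbour in every such clique, so \emph{each vertex of $Q_x$ kills $x$}. Also, $v\notin K^y$ for $y\neq x$, as $|N[v]|<k+h$.

Let $\delta=|I|-\iota(G,F)$. A set $D$ that kills all roots in $U\subseteq I$ extends to an $F$-isolating set by adding one vertex for each root outside $U$. Thus $\delta\geq0$, and for any such $D$ and $U$,
\begin{equation}\label{def}
|U|-|D|\leq\delta.
\end{equation}
Call $U\subseteq I$ \emph{deficient} if $|U|\leq\theta+2$ and some set of fewer than $|U|$ vertices kills all its members. Let $S$ be the union of a maximal family of disjoint deficient sets, and let $X=I\setminus S$. By (\ref{def}), $|S|\leq(\theta+2)\delta$. As $X$ has no deficient subset, the territories of its members are disjoint, and some copy of $F$ belongs to each $x\in X$. So $s_x=|Q_x|-k-m\geq0$, and \emph{any set that dominates more than $s_x$ vertices of $Q_x$ kills $x$}. Let $J$ be the set of vertices outside $\bigcup_{x\in S}K^x\cup\bigcup_{x\in X}Q_x$. Then
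\begin{equation}\label{order}
n=k|I|+m|X|+\sum_{x\in X}s_x+|J|.
\end{equation}
A root $x\in X$ is \emph{tight} if $s_x<\Delta+g$, \emph{low} if $s_x\leq\theta$, and \emph{high} if $s_x>\theta$. Let $\Omega$ be the sum of $s_x-\Delta$ over the roots in $X$ that are not tight.

\step{Step 2: Links.} Let $y$ be low. Choose $v_z\in Q_z$ for each $z\in X\setminus\{y\}$ so that the set $W_y=Q_y\cap\bigcup_zN(v_z)$ is as large as possible. We have $|W_y|\leq s_y$. Otherwise, at most $s_y+1$ of the vertices $v_z$ would kill $y$ as well as their own roots, giving a deficient subset of $X$. Let $\mu(z,y)$ be the number of vertices of $W_y$ that are adjacent to $v_z$ and to no other chosen vertex. By maximality,
\begin{equation}\label{mu}
|N(v)\cap(Q_y\setminus W_y)|\leq\mu(z,y)\ \mbox{ for all }v\in Q_z,\qquad\sum_{z\in X\setminus\{y\}}\mu(z,y)\leq s_y.
\end{equation}
Two low roots $y$ and $z$ are \emph{linked} if $\mu(z,y)$ and $\mu(y,z)$ are both positive. Each root is linked to at most $\theta$ others. Let $Y_x$ be the set of roots other than $x$ that can be reached from $x$ by at most $|B|$ links. Then $|Y_x|\leq(\theta+1)^{|B|}$.

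\step{Step 3: Exceptional roots.} Let $V_1$ be the union of the sets $Q_z\setminus K^z$ with $z$ high. A tight root $y$ is \emph{exceptional} if at least one of the following holds, and \emph{normal} otherwise.
\begin{enumerate}[(E1)]
\item For some $z$ equal or linked to $y$, there is a matching of size $\sqrt M$ between $Q_z$ and $J$.
\item There are $\varepsilon M\beta/2$ disjoint stars, each with its centre in $V_1$ and $g$ leaves in $Q_y$.
\item Every copy of $F$ belonging to $y$ meets some $K^z$ with $z$ high or $z\in S\cup Y_y$.
\end{enumerate}
Let $e_0$ be the number of exceptional roots. To bound it, suppose that $V_0\subseteq V(G)$, and that each root in a set $U$ has $N\geq8j$ vertices in $V_0$, any $j$ of which kill it. Select each vertex of $V_0$ independently with probability $8j/N$. By Chebyshev's inequality, each member of $U$ is killed with probability at least $1/2$. Taking expectations in (\ref{def}) gives
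\begin{equation}\label{sample}
|U|\leq2\delta+16j|V_0|/N.
\end{equation}

By (\ref{sample}) with $V_0=J$ and $j=\theta+1$, at most $(\theta+1)(2\delta+16(\theta+1)|J|/\sqrt M)$ roots satisfy (E1).

For high $z$ we have $|Q_z\setminus K^z|=m+s_z\leq4m(s_z-\Delta)/\theta$. As $m\leq4M\beta\Delta$, this gives $|V_1|\leq16M\beta\Delta\Omega/\theta$. Any $r^2$ of the centres in (E2) kill $y$. By (\ref{sample}), the number of roots satisfying (E2) is at most
\[2\delta+\frac{512r^2\Delta\Omega}{\varepsilon\theta}=2\delta+\frac{\Omega}{2(\Delta+g)}.\]

Among the roots satisfying (E3), draw an arc from $y$ to each member of $Y_y$. The out-degrees are at most $(\theta+1)^{|B|}$, so some independent set $U$ contains at least a fraction $1/(2(\theta+1)^{|B|}+1)$ of these roots. A set consisting of one vertex of $K^z$ for each $z\in I\setminus U$ kills every root. Thus $|U|\leq\delta$.

Altogether, for an explicit $c_1$ that does not depend on $M$ or $k$,
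\begin{equation}\label{exc}
(\Delta+g)e_0\leq\Omega/2+c_1\big(\delta+|J|/\sqrt M\big).
\end{equation}

\step{Step 4: The copies of $F$ near a normal root.} For each normal $x$, fix a copy $F_x$ belonging to $x$ that avoids every $K^z$ with $z$ high or $z\in S\cup Y_x$. Its vertices lie in $J$ and in the territories of members of $X$. For $z\in Y_x\cup\{x\}$, the atoms of $F_x$ avoid a $k$-clique in $Q_z$. Hence
\begin{equation}\label{cap}
Q_z\mbox{ contains at most }(m+\theta)/b\leq(1+\varepsilon)M\mbox{ atoms of }F_x.
\end{equation}
We say that $a\in B$ \emph{occupies $y$ with error $\eta$} if the atom $a$ lies in $Q_y$ in all but at most $\eta M$ layers of $F_x$.

\medskip\noindent\textbf{Claim.} \emph{Let $y$ be a normal root reached from $x$ by fewer than $|B|$ links. Suppose that an inner vertex $a$ occupies $y$ with error $\eta$, where $\varepsilon\leq\eta\leq(9r)^{-2}$. Then, for each $\sigma\in\Sigma^\pm$, exactly one root $z$ satisfies $p_\sigma\leq\mu(z,y)<p_\sigma+g$. This root, denoted by $\sigma(y)$, is linked to $y$, satisfies $\mu(y,\sigma(y))\geq g$, and is occupied by $\sigma a$ with error $9r\eta$.}\medskip

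To prove the claim, discard the layers in which the atom $a$ is not inside $Q_y$. Then discard the layers
\begin{enumerate}[(i)]
\item that meet $W_y$, or meet $W_z$ for a low $z$ with $\mu(z,y)>0$;
\item that have an edge between $J$ and $Q_z$ for some $z$ equal or linked to $y$;
\item in which, for some $\sigma$, at least $\beta/2$ of the bicliques between the atoms $a$ and $\sigma a$ meet $V_1$.
\end{enumerate}
As $y$ is normal, we have discarded at most $\eta M+\theta(\theta+1)+(\theta+1)\sqrt M+\varepsilon M\leq3\eta M$ layers.

Consider the atom $\sigma a$ in a remaining layer. By (ii) and (iii), more than $\beta/2$ of its vertices in the bicliques to the atom $a$ lie in territories of low roots. If such a vertex lies in $Q_z$ with $z\neq y$, then (i) and (\ref{mu}) give first $\mu(z,y)>0$ and then $\mu(y,z)>0$, so $z$ is linked to $y$. Since $\beta/2>\theta(\theta+1)$, some $z$ equal or linked to $y$ has more than $\theta$ vertices of the atom in $Q_z\setminus W_z$. The atom is a clique, so it avoids $J$ by (ii), and it avoids the other territories by (\ref{mu}). Thus it lies inside $Q_z$. If $z\neq y$, then the bicliques give $\mu(z,y)\geq p_\sigma$ and $\mu(y,z)\geq g$.

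By (\ref{cap}), at most $2\eta M$ layers have an atom $\sigma a$ inside $Q_y$. Discard these too, leaving at least $(1-5\eta)M$ layers. For $j\geq1$, let $Z_j$ be the set of roots $z$ linked to $y$ with $\mu(z,y)\geq jg$. For $j\in[r]$, the letters with $p_\sigma\geq jg$ place at least $(r-j+1)(1-5\eta)M$ atoms in the territories of $Z_j$. Since $6r\eta<1$, (\ref{cap}) gives $|Z_j|\geq r-j+1$. As $y$ is tight,
\[\frac{r(r+1)}2\leq\sum_{j\geq1}|Z_j|\leq\sum_z\Big\lfloor\frac{\mu(z,y)}g\Big\rfloor\leq\Big\lfloor\frac{s_y}g\Big\rfloor\leq\frac{r(r+1)}2.\]
Equality holds throughout, which gives the existence and uniqueness of $\sigma(y)$. Let $p_\sigma=jg$. The $r-j$ territories of $Z_{j+1}$ already contain at least $(r-j)(1-5\eta)M$ atoms $\sigma'a$ with $p_{\sigma'}>p_\sigma$. So they contain at most $6r\eta M$ atoms $\sigma a$. In the other remaining layers, the atom $\sigma a$ lies in $Q_{\sigma(y)}$. Since $5\eta+6r\eta\leq9r\eta<1$, the claim is proved.

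\step{Step 5: Extracting an action.} By the claim with $y=x$ and $a=1$, the roots $\sigma(x)$ are defined for every normal $x$, and $s_x\geq\Delta$. Note that they depend only on $\mu$. Call $x\in X$ \emph{perfect} if $x$ and all roots reached from $x$ by at most $|B|$ steps $y\mapsto\sigma(y)$ are normal. Let $e$ be the number of roots in $X$ that are not perfect.

Give weight $1$ to each exceptional root, and weight $(s_z-\Delta)/g\geq1$ to each $z\in X$ that is not tight. By the claim and (\ref{mu}), a root $z$ is reached in one step from at most $s_z/g$ normal roots. This is at most $r^2$ if $z$ is tight, and at most $r^2$ times the weight of $z$ otherwise. Tracing the steps backwards, we obtain $e\leq r^{2|B|+2}(e_0+\Omega/g)$. By the choice of $g$,
\begin{equation}\label{imp}
(|C|^2+\Lambda)e\leq(ge_0+\Omega)/2.
\end{equation}

Let $x$ be perfect. By the claim and induction, each $a\in B$ at distance $l$ from $1$ occupies a root $x_a\in Y_x\cup\{x\}$ with error $(9r)^l\varepsilon\leq(9r)^{-2}$. A vertex of $B$ occupies at most one root with error less than $1/2$, so $x_{\sigma a}=\sigma(x_a)$ for all inner $a$ and all $\sigma\in\Sigma^\pm$. By (\ref{cap}), the roots $x_a$ are distinct.

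For $\sigma\in\Sigma$, the pairs $(y,z)$ of normal roots with $z=\sigma(y)$ and $y=\sigma^{-1}(z)$ form a partial injection of $X$. Extend it to a permutation. In the resulting action, $ax=x_a$ whenever $x$ is perfect and $a$ is inner. In particular, perfect roots are proper points.

For all but at most $|C|e$ roots $y\in X$, the root $a_\gamma^{-1}y$ is perfect for every $\gamma\in C$. Consider such a $y$, which is normal. For $\gamma\in C$, let $x=a_\gamma^{-1}y$. The root $\gamma y=x_{\gamma a_\gamma}$ differs from $y=x_{a_\gamma}$ and from every $\sigma(y)=x_{\sigma a_\gamma}$. Some layer of $F_x$ avoids $W_y$ and has its atoms $a_\gamma$ and $\gamma a_\gamma$ in $Q_y$ and $Q_{\gamma y}$, respectively. An edge joins these atoms, so $\mu(\gamma y,y)\geq1$. By (\ref{mu}), $s_y\geq\Delta+|Cy|$.

The other normal roots have $s_y\geq\Delta$, and the exceptional roots have $s_y\geq0$. Using (F1), (\ref{imp}) and (\ref{exc}) in turn, and taking $\sqrt M\geq c_1$, we obtain
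\begin{align*}
\sum_{y\in X}(s_y-\Delta)&\geq\Omega-\Delta e_0+\sum_{y\in X}|Cy|-|C|^2e\\
&\geq\omega|X|+\Omega/2-(\Delta+g)e_0\ \geq\ \omega|X|-c_1\delta-|J|.
\end{align*}
The final inequality between the two ends also holds if $X=\emptyset$. Take $k\geq2m(\theta+2)+c_1$. Since $|X|\geq|I|-(\theta+2)\delta$ and $m+\Delta+\omega\leq2m$, (\ref{order}) gives
\[n\geq\kappa|I|-\big(2m(\theta+2)+c_1\big)\delta\geq\kappa(|I|-\delta)=\kappa\,\iota(G,F),\]
as required.\epf

\noindent\textbf{Proof of Theorem~\ref{univ}.} Construct $F$ from the frame given by Lemma~\ref{frame}, and let $L=k+m+\Delta+L_0$. Then $\kappa=L-2\val(T)$, and Lemmas~\ref{lower} and~\ref{upper} give both assertions.\epf

\section{Proof of Theorem~\ref{main}}\label{sec3}

When describing a test, we may equip the actions with finitely many named subsets. Each subset is encoded as the set of fixed points of an extra letter, and every choice of subsets is realized after replacing $X$ by two copies of itself. A \emph{rule} is a condition on a point $x$ that involves finitely many statements of the form $ux=vx$ or $ux\in Y$, where $u,v$ are words and $Y$ is a named subset. Each such statement says that a certain word fixes $x$. Thus a non-negative integer score determined by finitely many rules defines a test.

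A \emph{machine} has finitely many states and two counters with non-negative integer values. A \emph{configuration} consists of a state and the two values. The machine starts in a given state with both counters zero. Unless it is in a halting state, it makes a step that is determined by the state and by which counters are zero. The step selects a new state and adds one of $-1,0,1,2$ to each counter, keeping it non-negative. By Minsky's theorem \cite{Min}, no algorithm decides whether a given machine halts.

Given a machine, we use letters $\lambda,\alpha_1,\alpha_2,\rho_1,\rho_2,\pi_1,\pi_2$ and subsets $Z,D_1,D_2,H$. The members of $H$ are called \emph{heads}. Further subsets assign a state to each head and specify sets $H_0,H_1,H_2\subseteq H$. The \emph{height} $\ell(y)$ of a point $y$ is the least $l\geq0$ with $\lambda^ly\in Z$. The configuration of a head $x$ consists of its state and the values $\ell(\alpha_1x)$ and $\ell(\alpha_2x)$; if a height is undefined, we assign the configuration arbitrarily. We impose the following rules at $x$, for $i,j\in\{1,2\}$.
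\begin{enumerate}[(R1)]
\item If $x\in H$, then $\lambda^{-1}\alpha_jx\in Z$. If $x\in H_0$, then $x$ has the initial state and $\alpha_jx\in Z$.
\item If $x\in D_i$, then $x\in Z$ if and only if $\pi_ix\in Z$. If $x\in D_i\setminus Z$, then $\lambda x\in D_i$ and $\pi_i\lambda x=\lambda\pi_ix$.
\item $x\in H_i$ if and only if $\rho_ix\in H\setminus H_0$.
\item If $x\in H_i$, then its state is not halting, and $\rho_ix$ has the state selected by the next step from $x$. Suppose that this step adds $d$ to counter $j$, and let $y=\alpha_jx$ and $y'=\alpha_j\rho_ix$. If $d=-1$, then $\lambda y\in D_i$ and $\pi_i\lambda y=y'$. If $d\geq0$, then $y\in D_i$, $\pi_iy=\lambda^dy'$, and $\lambda^ly'\notin Z$ for $0\leq l<d$.
\end{enumerate}
More rules will be added in each application. Let $e$ be the number of points at which some rule fails. A head $x$ is \emph{faulty} if a rule fails at $x$, or if $x\in H_i$ for some $i\in\{1,2\}$ and the configuration of $\rho_ix$ is not the successor of that of $x$.

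\begin{lemma}\label{faulty}
At most $5e$ heads are faulty.
\end{lemma}
\pf For at most $3e$ heads $x$, a rule fails at $x$, $\rho_1x$ or $\rho_2x$. For any other head $x$, call $\{\lambda^l\alpha_jx\colon0\leq l\leq\ell(\alpha_jx)\}$ its \emph{$j$th column}. By (R1), the $j$th columns of different heads are disjoint. So at most $2e$ of these heads have a failure in a column. If $x\in H_i$ has no such failure, then (R2) shows that $\pi_i$ preserves the height of the point of $D_i$ named in (R4). Hence both counters of $\rho_ix$ have the correct values.\epf

Conversely, suppose that we are given a finite set $H$ of heads with configurations, where those in $H_0$ have the initial configuration. Suppose that we also have bijections $\rho_i\colon H_i\to H\setminus H_0$ that send each configuration to its successor. Represent each counter, of value $l$ say, by its own $\lambda$-cycle of length $l+1$ with exactly one point in $Z$, and let $\alpha_jx$ be the point of height $l$. For $x\in H_i$, let $\pi_i$ send each point of a cycle of $x$ to the point of the same height in the corresponding cycle of $\rho_ix$, if there is one. Let $D_i$ be the domain of this map. We can place the heads and the cycles in any set $X$ whose size is at least the total length of the cycles, as heads may lie on cycles. After all partial injections are extended to permutations, (R1)--(R4) hold everywhere. We call this a \emph{realization}.

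\medskip\noindent\textbf{Proof of Theorem~\ref{main}.} (a) Let $\vartheta=\sum_{i\geq1}2^{-i^2}$. Consider the machine with states $1$ and $2$ that starts in state $1$ and behaves as follows in state $j$. If counter $j$ is positive, it moves one unit from counter $j$ to the other counter. Otherwise it \emph{turns}: it adds $2$ to the other counter and changes state. After the $i$th turn the counters sum to $2i$, and the next turn comes $2i+1$ steps later. So, with time starting at $0$, the turns occur at the times $i^2-1$, $i\geq1$.

Add a letter $\chi$ and two rules: each head lies in exactly one of $H_1$ and $H_2$, and exactly one of the four terms $x,\chi x,\chi^2x,\chi^3x$ is a head. Call a head $x$ \emph{turning} if it has state $j$ and $\alpha_jx\in Z$, and let $t$ be the number of turning heads. For a head $x$, let $\varphi(x)\in[0,2]$ be the sum of $2^{-l}$ over the times $l\geq0$ at which the machine turns when started from the configuration of $x$.

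If $x\in H_i$ is not faulty, where $i\in\{1,2\}$, then $\varphi(x)-\varphi(\rho_ix)/2$ is $1$ if $x$ is turning and $0$ otherwise. If $x\in H_0$ is not faulty, then $\varphi(x)=2\vartheta$. By (R3) and Lemma~\ref{faulty},
\[t=\sum_{x\in H}\varphi(x)-\sum_{x\in H\setminus H_0}\varphi(x)+O(e)=2\vartheta|H_0|+O(e),\]
with absolute implied constants. The rules also give $|H|=2|H\setminus H_0|+O(e)$ and $4|H|=|X|+O(e)$, so $|H_0|=|X|/8+O(e)$. Hence, for some fixed positive integer $c_2$,
\begin{equation}\label{turn}
\big|2t-\vartheta|X|/2\big|\leq c_2e.
\end{equation}
Let $T$ be the test in which a point scores $c_2$ if all rules hold at it, and scores $2$ in addition if it is a turning head. The total score is $c_2(|X|-e)+2t$, so $\val(T)\leq c_2+\vartheta/2$ by (\ref{turn}).

For the reverse inequality, let $H$ be the vertex set of the complete binary tree of depth $d$. A vertex $l$ levels above the leaves receives the configuration at time $l$. Let $H_0$, $H_1$ and $H_2$ be the sets of leaves, left children and right children, respectively, and let $\rho_i$ send each member of $H_i$ to its parent. The cycles have total length at most $\sum_{l=0}^d2^{d-l}(2l+2)\leq4|H|$. Take a realization with $|X|=4|H|$, and let $\chi$ consist of $4$-cycles containing one head each. A rule fails only at the top vertex of the tree, so $e=1$. Letting $d\to\infty$ in (\ref{turn}), we obtain $\val(T)=c_2+\vartheta/2$. Theorem~\ref{univ} now gives (a).

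(b) Given a machine, use (R1)--(R4) with $i=1$ only, omitting $H_2$, $D_2$, $\rho_2$ and $\pi_2$. Lemma~\ref{faulty} and the construction of realizations apply as before. Add the rule that every head in a non-halting state lies in $H_1$. Let $T$ be the test in which a point scores $5$ if all rules hold at it, and scores $1$ in addition if it lies in $H_0$. The total score is $5(|X|-e)+|H_0|$.

If the machine halts, then its run has a realization with $|H_0|=1$ and $e=0$. Thus $\val(T)>5$.

Suppose that the machine does not halt, and consider any action. For $x\in H_0$, follow the sequence $x,\rho_1x,\rho_1^2x,\dots$. Up to and including the first faulty head, all terms after $x$ lie in $H\setminus H_0$. The sequence returns to $x$, so it does reach a faulty head. Since $\rho_1$ is injective, different members of $H_0$ have different first faulty heads. By Lemma~\ref{faulty}, $|H_0|\leq5e$, and hence $\val(T)\leq5$.

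Compute $F$ and $L$ from $T$ by Theorem~\ref{univ}. Taking all the named subsets to be empty shows that $\val(T)\geq5$ in both cases, so $L-10$ is a positive integer. If the machine does not halt, then $\iota(G,F)\leq|V(G)|/(L-10)$ for every graph $G$. If it halts, then $c(F)>1/(L-10)$, so infinitely many connected graphs violate this bound. An algorithm for either problem in (b) would therefore decide whether the machine halts.\epf

\end{document}
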